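\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\var}{\operatorname{var}}

\title{Rapid mixing on graphs of graphs with self-loops\\ and any degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A loopy graph may have self-loops but no multiedges. Nishimura determined the degree sequences whose loopy graphs are connected by double edge swaps, and showed that one more move, which exchanges a triangle for three self-loops, connects them for every degree sequence. We strengthen both results from connectivity to rapid mixing, with no assumption on the degrees. On $n$ vertices, the graph of loopy graphs under double edge swaps has at most two components, and each nontrivial component has algebraic connectivity $\Omega(n^{-7})$. With the triangle move, the same bound holds for the whole space. Consequently the lazy swap sampler mixes in $O(n^7m^3\log n)$ steps for every degree sequence with $m$ edges, for both the vertex-labeled and the stub-labeled distribution.
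\end{abstract}

\section{Introduction}

A random graph with prescribed degrees is a standard null model for an observed network, and it is usually generated by applying many random double edge swaps. The space being sampled has to match the data \cite{FLNU}. When a vertex can be joined to itself but no connection can be repeated, the appropriate space is that of loopy graphs. To rely on a swap sampler for this space one needs to know that it can reach every graph, and that it approaches its stationary distribution in a reasonable number of steps.

The first question was settled by Nishimura \cite{Nish}. His main theorem states that double edge swaps connect the loopy graphs with a given degree sequence unless one of these graphs belongs to one of two explicit classes, $Q_1$ and $Q_2$. He also proved that adding a `triangle-loop' swap always restores connectivity. He left the mixing time open, and in practice convergence is assessed numerically \cite{DFC}.

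For graphs without self-loops, the second question is the conjecture of Kannan, Tetali and Vempala \cite{KTV}. Polynomial mixing was proved for regular sequences \cite{CDG} and later for all $P$-stable families \cite{Unified}. In 2026, Fu, Qin and Wang \cite{FQW} proved it for all bipartite degree sequences, and OpenAI \cite{OAIswitch} proved it for all degree sequences of simple graphs. Robertson \cite{Rob} obtained much smaller bounds when the maximum degree is small. For loopy graphs, these theorems apply only after the positions of the self-loops are frozen. There can be exponentially many choices of positions, and Nishimura's examples show that moving between them can be impossible, so a separate argument is needed to exclude bottlenecks. A different polynomial-time approximate sampler for loopy graphs can be obtained by a gadget reduction from OpenAI's algorithm for perfect matchings \cite{OAImatch}, but this gives no information about the swap chain.

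In this paper we prove that the disconnections found by Nishimura are the only obstacles to rapid mixing. For every degree sequence, the double edge swap chain mixes in polynomial time on each of its components, and the chain with triangle-loop swaps mixes in polynomial time on the whole space. The proof does not use the theorems of \cite{Nish}, and recovers his two connectivity theorems as consequences.

\section{The graph of loopy graphs and its expansion}

A \emph{loopy graph} on $V=\{1,\dots,n\}$ is a set of unordered pairs $(u,v)$, where $u=v$ is allowed. A self-loop $(u,u)$ adds two to the degree of $u$. We write $L(G)$ for the set of vertices with self-loops, $N_G(u)$ for the neighbors of $u$ other than $u$ itself, $G[S]$ for the subgraph induced on $S$, and $\oplus$ for symmetric difference. Fix a degree sequence $\{k_u\}$, let $m=\frac12\sum_u k_u$, and let $\cV$ be the set of loopy graphs with these degrees. We assume $\cV\neq\emptyset$.

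A \emph{double edge swap} $(u,v),(x,y)\leadsto(u,x),(v,y)$ replaces two distinct edges by two distinct non-edges. If the four vertices are distinct we call it a \emph{switch}. Every other double edge swap is of the form $(u,x),(u,y)\leadsto(u,u),(x,y)$, or its reverse, with $u,x,y$ distinct. A \emph{triangle-loop swap} replaces a triangle on three vertices without self-loops by three self-loops, or does the reverse on three mutually non-adjacent vertices.

\begin{definition}[$\cG$ and $\cG_\triangle$, following \cite{Nish}]
The graph $\cG$ has vertex set $\cV$, and two loopy graphs are adjacent in it if they differ by a double edge swap. The graph $\cG_\triangle$ has, in addition, an edge for each triangle-loop swap.
\end{definition}

Fix $\lambda>0$ and give $G$ the weight $\omega(G)=\lambda^{|L(G)|}$. Let $W$ be the total weight of $\cV$ and let $\pi=\omega/W$. The choice $\lambda=1$ gives the uniform, or vertex-labeled, distribution. Since $G$ has $2^{-|L(G)|}\prod_u k_u!$ stub-labelings, $\lambda=\frac12$ gives the stub-labeled distribution. Put $\mu=\max(\lambda,1/\lambda)$. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on $\lambda$.

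\begin{definition}[variance and energy]
For $\cU\subseteq\cV$ and a real function $f$ on $\cU$, let
\[
\Var(\cU)=\min_{c\in\mathbb R}\sum_{G\in\cU}\omega(G)\,(f(G)-c)^2 .
\]
The energy of an edge $\{G,G'\}$ of $\cG_\triangle$ is $\min(\omega(G),\omega(G'))\,(f(G)-f(G'))^2$. Let $D_2(\cU)$ and $D_3(\cU)$ be the total energies of the double edge swaps and of the triangle-loop swaps, respectively, with both ends in $\cU$.
\end{definition}

Our two main theorems hold for every degree sequence and every $f$. Theorem \ref{thm:triangle} states that
\[
\Var(\cV)\lesssim n^7D_2(\cV)+n^4D_3(\cV),
\]
and Theorem \ref{thm:components} states that every component $\cU$ of $\cG$ satisfies
\[
\Var(\cU)\lesssim n^7D_2(\cU).
\]
For $\lambda=1$ they say that every nonzero Laplacian eigenvalue of $\cG_\triangle$ and of $\cG$ is $\Omega(n^{-7})$. The mixing bounds are deduced in Theorem \ref{thm:mixing}.

The proof is arranged as follows. Section \ref{sec:disc} shows that a triangle-loop swap can be replaced by at most five double edge swaps unless the degree sequence has a rigid form. Section \ref{sec:expansion} divides $\cV$ into classes according to the set of self-loops, and rests on two observations. First, two classes whose self-loops differ in at most three places are linked by large matchings in $\cG_\triangle$. Second, a graph with two `half self-loops' can always be repaired by changing the single pair of vertices that carries them. This takes the place of the stability hypothesis that canonical path arguments for degree sequences usually require.

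\section{Degree sequences that need triangle-loop swaps}\label{sec:disc}

\subsection{Cycle and clique cores}

A graph made only of self-loops admits no double edge swap, and neither does a clique without self-loops. The following definition places one of these obstructions inside a larger graph.

\begin{definition}[exceptional partition]\label{def:exc}
A partition $V=A\cup B\cup C$, with $|C|\ge3$ and $A,B$ possibly empty, is exceptional for $G$ if:
\begin{enumerate}
\item every vertex of $A$ has a self-loop and is adjacent to all other vertices of $A\cup C$;
\item no vertex of $B$ has a self-loop or a neighbor in $B\cup C$;
\item $G[C]$ is regular of degree $2$ (cycle type), or $|C|\ge4$ and $G[C]$ is regular of degree $|C|-1$ (clique type).
\end{enumerate}
The degree sequence is exceptional if some $G\in\cV$ has an exceptional partition.
\end{definition}

In different notation, these are the sequences with a realization in Nishimura's class $Q_2$ (cycle type) or $Q_1$ (clique type). Given an exceptional partition, let $\cU_0$ be the set of $G\in\cV$ for which $G[C]$ consists only of self-loops (cycle type) or is a clique without self-loops (clique type). Let $\cU_1=\cV\setminus\cU_0$.

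\begin{lemma}\label{lem:rigid}
A partition that is exceptional for one graph in $\cV$ is exceptional, of the same type, for all of them. The sets $\cU_0$ and $\cU_1$ are nonempty, and no double edge swap joins them.
\end{lemma}
\begin{proof}
Write $e(\cdot)$ and $e(\cdot,\cdot)$ for the numbers of edges inside and between sets, including self-loops. Every graph in $\cV$ satisfies
\[
\sum_{u\in A}k_u-\sum_{u\in B}k_u=2e(A)+e(A,C)-2e(B)-e(B,C).
\]
The right side is at most $|A|(|A|+1)+|A||C|$, with equality exactly when conditions 1 and 2 hold. So these conditions hold throughout $\cV$, and $u\in C$ always has degree $k_u-|A|$ in $G[C]$.

Replacing $G[C]$ by self-loops or by a Hamilton cycle (cycle type), or by the complements of these in the clique with all self-loops (clique type), shows that both sets are nonempty. A swap that changes $G[C]$ preserves its degrees, so it removes at least two of its edges. A double edge swap of this kind is therefore a swap of $G[C]$ itself, and for $G\in\cU_0$ there is none.
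\end{proof}

\subsection{Replacing a triangle-loop swap}

\begin{lemma}\label{lem:simulate}
Let $G$ contain a triangle on vertices $u,v,w\notin L(G)$, and let $G'$ be the result of the triangle-loop swap. Either $G$ has an exceptional partition, or $G'$ can be reached from $G$ by at most five double edge swaps involving only $u,v,w$ and at most two other vertices. Such swaps exist whenever $G$ has an edge $(x,y)$, $x\ne y$, with neither end adjacent to any of $u,v,w$.
\end{lemma}
\begin{proof}
Let $A^+$ be the set of vertices outside the triangle adjacent to all of $u,v,w$, and $B^+$ the set of those adjacent to none. Consider five cases.
\begin{enumerate}
\item Some $x$ outside the triangle is in neither set. Relabel so that $x$ is adjacent to $u$ but not to $v$, and perform in order
\begin{gather*}
(u,x),(u,v)\leadsto(u,u),(x,v);\qquad (w,u),(w,v)\leadsto(w,w),(u,v);\\
(v,u),(v,x)\leadsto(v,v),(u,x).
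\end{gather*}
\item Two distinct vertices $x,y\in B^+$ are adjacent. This is the situation in the last sentence of the lemma. Perform
\begin{gather*}
(u,v),(x,y)\leadsto(u,x),(v,y);\qquad (w,u),(w,v)\leadsto(w,w),(u,v);\\
(u,x),(u,v)\leadsto(u,u),(v,x);\qquad (v,x),(v,y)\leadsto(v,v),(x,y).
\end{gather*}
\item Two distinct vertices $x,y\in A^+$ are not adjacent. Perform
\begin{gather*}
(u,x),(u,y)\leadsto(u,u),(x,y);\qquad (v,u),(v,x)\leadsto(v,v),(u,x);\\
(w,u),(w,y)\leadsto(w,w),(u,y);\qquad (v,w),(x,y)\leadsto(v,x),(w,y).
\end{gather*}
\item Some $y\in B^+$ with a self-loop is not adjacent to some $x\in A^+$. Perform $(y,y),(u,x)\leadsto(y,u),(y,x)$. Now $y$ is adjacent to $u$ but not to $v$. Apply case 1 using $y$, and then reverse the first swap.
\item Some $x\in A^+$ without a self-loop is adjacent to some $y\in B^+$. Perform $(x,u),(x,y)\leadsto(x,x),(u,y)$, apply case 1 using $y$, and reverse the first swap.
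\end{enumerate}
In each case the net effect is the triangle-loop swap.

Suppose no case applies. Put $A=A^+\cap L(G)$, $B=B^+\setminus L(G)$ and $C=V\setminus(A\cup B)$. Since cases 1--3 fail, $A^+$ and $B^+$ cover the vertices outside the triangle, $A^+$ is a clique, and the only edges inside $B^+$ are self-loops. Since case 4 fails, each vertex of $B^+\setminus B$ is adjacent to all of $A^+$. Since case 5 fails, no vertex of $A^+\setminus A$ has a neighbor in $B^+$. This gives conditions 1 and 2 of Definition \ref{def:exc}, and shows that one of $A^+\setminus A$ and $B^+\setminus B$ is empty. Hence $G[C]$ is either a triangle together with isolated self-loops, or a clique without self-loops, and the partition is exceptional.
\end{proof}

\section{Expansion of the components of $\cG$}\label{sec:expansion}

\begin{definition}[class $\cV_L$]
For $L\subseteq V$ let $\cV_L=\{G\in\cV: L(G)=L\}$, and call $L$ feasible if $\cV_L\ne\emptyset$. Let $\omega(L)=\lambda^{|L|}|\cV_L|$. The simplified degrees of the class are $d^L_u=k_u-2$ for $u\in L$ and $d^L_u=k_u$ for $u\notin L$.
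\end{definition}

Fix $f:\cV\to\mathbb R$. For feasible $L$ let $F(L)$ be the average of $f$ over $\cV_L$, and let $\bar F$ be the mean of $f$ under $\pi$. As in other decomposition arguments \cite{JSTV}, we start from
\begin{equation}\label{eq:split}
\Var(\cV)=\sum_L\Var(\cV_L)+\sum_L\omega(L)\,(F(L)-\bar F)^2 .
\end{equation}
Deleting self-loops identifies $\cV_L$ with the set of simple graphs with degrees $d^L$. The first sum is therefore controlled by the following known result.

\begin{theorem}[simple graphs \cite{OAIswitch}]\label{thm:simple}
Let $\Omega$ be the set of simple graphs with a given graphical degree sequence, and let $f:\Omega\to\mathbb R$ have average $\bar f$. Then
\[
\sum_{G\in\Omega}(f(G)-\bar f)^2\le\sum_{\{G,G'\}}(f(G)-f(G'))^2,
\]
where the second sum is over unordered pairs that differ by a switch.
\end{theorem}

In this form the theorem follows from the central operator inequality of \cite{OAIswitch}, which builds on \cite{FQW}, together with the spectrum of the Johnson graph. A proof is included in the appendix for completeness. Our task is to bound the second sum in \eqref{eq:split}.

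\subsection{Matchings between nearby classes}

A \emph{matching} between two classes is a set of vertex-disjoint edges of $\cG_\triangle$, each with one end in either class.

\begin{lemma}\label{lem:inject}
Let $u\ne x$ be vertices and let $L$ be feasible.
\begin{enumerate}
\item If $u\notin L$ and $d^L_x<d^L_u$, some matching between $\cV_L$ and $\cV_{L\cup\{u\}}$ covers all graphs in $\cV_L$ that contain $(u,x)$.
\item If $u\in L$ and $d^L_x>d^L_u$, some matching between $\cV_L$ and $\cV_{L\setminus\{u\}}$ covers all graphs in $\cV_L$ that do not contain $(u,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Group the graphs to be covered according to their induced subgraph on $V\setminus\{u,x\}$. Within a group, the degrees determine how many neighbors in $\{u,x\}$ each other vertex has. Let $S$ be the set of vertices with exactly one, and $s=|S|$. Let $z$ be whichever of $u,x$ has the larger simplified degree. A graph $G$ in the group is determined by $R=S\cap N_G(z)$, whose size $r$ satisfies $r-(s-r)=|d^L_u-d^L_x|\ge1$.

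Thus $\binom sr\le\binom s{r-1}$. The containment graph between $r$-subsets and $(r-1)$-subsets of $S$ is biregular, so by Hall's theorem we can choose $y=y(R)\in R$ such that $R\mapsto R\setminus\{y\}$ is injective. In case 1 apply $(u,x),(u,y)\leadsto(u,u),(x,y)$, and in case 2 apply $(u,u),(x,y)\leadsto(u,x),(u,y)$. These swaps are valid because $y$ is adjacent to $z$ and not to the other member of $\{u,x\}$. The resulting graph determines the group and the set $R\setminus\{y\}$, and hence determines $G$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $L\ne L'$ be feasible, with $|L\oplus L'|\le3$. After interchanging $L$ and $L'$ if necessary, there is a set $K$ with $\emptyset\ne L\oplus K\subseteq L\oplus L'$ and a matching of size at least $|\cV_L|/n$ between $\cV_L$ and $\cV_K$.
\end{lemma}
\begin{proof}
We may assume that there is a vertex $u\in L'\setminus L$. Call $x\neq u$ \emph{low} if $d^L_x<d^L_u$, and \emph{high} if $d^{L'}_x>d^{L'}_u$. If $x$ is neither, then
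\begin{equation}\label{eq:neither}
d^L_x-d^{L'}_x\ge d^L_u-d^{L'}_u=2,\qquad\text{and so } x\in L'\setminus L.
\end{equation}

Suppose that in every graph of $\cV_{L'}$ some high vertex is not adjacent to $u$. Then one high vertex $x$ has this property in at least $|\cV_{L'}|/n$ of these graphs. Part 2 of Lemma \ref{lem:inject} matches them into $\cV_{L'\setminus\{u\}}$, which proves the lemma with $L$ and $L'$ interchanged.

Otherwise fix $Y\in\cV_{L'}$ in which $u$ is adjacent to every high vertex. For each low vertex $x$, part 1 of Lemma \ref{lem:inject} matches the graphs of $\cV_L$ containing $(u,x)$ into $\cV_{L\cup\{u\}}$. If these families cover $\cV_L$, the largest of them suffices.

Suppose then that $u$ has no low neighbor in some $X\in\cV_L$. As $|N_X(u)|=|N_Y(u)|+2$, there are distinct $x,y\in N_X(u)\setminus N_Y(u)$, and they are neither low nor high. By \eqref{eq:neither} and $|L\oplus L'|\le3$,
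\[
L\oplus L'=L'\setminus L=\{u,x,y\}.
\]
In particular the pair $\{x,y\}$ is the same for every such $X$. Those $X$ that contain $(x,y)$ are matched into $\cV_{L'}$ by the triangle-loop swap on $u,x,y$. Those that do not are matched into $\cV_{L\cup\{u\}}$ by $(u,x),(u,y)\leadsto(u,u),(x,y)$. There are at most $n-3$ low vertices, so $\cV_L$ is covered by at most $n-1$ matched families, and again the largest suffices.
\end{proof}

\begin{definition}[$T$-block]
For $T\subseteq V$, two graphs of $\cV$ lie in the same $T$-block if they have the same self-loops outside $T$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $|T|\le3$, and let $\cV_L$ and $\cV_{L'}$ be nonempty classes in the same $T$-block $\cB$. Then
\[
\min(\omega(L),\omega(L'))\,(F(L)-F(L'))^2\le27\mu^3n^3\,\bigl(D_2(\cB)+D_3(\cB)\bigr).
\]
\end{lemma}
\begin{proof}
Assume $L\neq L'$, and let $N=\min(|\cV_L|,|\cV_{L'}|)$ and $j=|L\oplus L'|$. We claim that $\cV_L$ and $\cV_{L'}$ are linked, through classes in $\cB$, by a chain of at most $j$ matchings, each of size at least $N/n^j$. Indeed, Lemma \ref{lem:match} supplies a matching of size at least $N/n$ from one end, say $\cV_L$, to a class $\cV_K\subseteq\cB$ with $|K\oplus L'|<j$. Since $|\cV_K|\ge N/n$, the claim follows by induction on $j$.

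Let $\Sigma$ be the sum of $(f(G)-f(G'))^2$ over all edges of $\cG_\triangle$ inside $\cB$. Consider a matching $M$ of the chain, between $\cV_K$ and $\cV_{K'}$. For each of its edges, with ends $G\in\cV_K$ and $G'\in\cV_{K'}$,
\[
(F(K)-F(K'))^2\le3\left[(F(K)-f(G))^2+(f(G)-f(G'))^2+(f(G')-F(K'))^2\right].
\]
Sum over $M$. No graph occurs twice, so Theorem \ref{thm:simple} bounds the first and third sums by the squared differences across the switches in $\cV_K$ and in $\cV_{K'}$. Hence $|M|(F(K)-F(K'))^2\le3\Sigma$. The chain has at most three steps, so $N(F(L)-F(L'))^2\le27n^3\Sigma$. Finally, any two graphs in $\cB$ have weights within a factor $\mu^3$ of each other.
\end{proof}

\subsection{Paths between distant classes}

We next route every pair of graphs through a sequence of nearby classes. The encoding by a complementary configuration is due to Jerrum and Sinclair \cite{JS}. Averaging over pairings of a symmetric difference is used in \cite{KTV,CDG}, and cutting edges into halves is used in McQuillan's winding method \cite{McQ}. Here the paths stop only at self-loops, where a defect can always be repaired.

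\begin{definition}[configuration]
Give each vertex $u$ two half-loops $u'$ and $u''$, each incident only to $u$ and adding one to its degree. A configuration is a set $Z$ of half-loops and of pairs of distinct vertices in which every $u$ has degree $k_u$. If $Z$ has $h$ half-loops, its weight is $\omega(Z)=\lambda^{h/2}$. A vertex is split if exactly one of its half-loops lies in $Z$.
\end{definition}

Configurations with no split vertex are the same as graphs in $\cV$, with the same weights. For these put $\rho(Z)=Z$. If $Z$ has exactly two split vertices $p$ and $u$, define its \emph{repair} $\rho(Z)$ as follows:
\begin{enumerate}
\item if $(p,u)\notin Z$, add $(p,u)$ and delete the half-loops at $p$ and $u$;
\item if $(p,u)\in Z$, delete $(p,u)$ and add the missing half-loops at $p$ and $u$.
\end{enumerate}
In both cases $\rho(Z)\in\cV$ and $\omega(Z)\le\mu\,\omega(\rho(Z))$. Given $\{p,u\}$ and $\rho(Z)$, there are at most four possibilities for $Z$. Thus, for any $\cU\subseteq\cV$ and any set $\sigma$ of zero or two vertices,
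\begin{equation}\label{eq:repair}
\sum_{\substack{Z\text{ with split set }\sigma\\ \rho(Z)\in\cU}}\omega(Z)\le4\mu\sum_{G\in\cU}\omega(G).
\end{equation}

\begin{lemma}\label{lem:flow}
With the innermost sum taken over ordered pairs of feasible sets,
\[
\sum_L\omega(L)(F(L)-\bar F)^2\le 8\mu^2n\sum_{(p,u,v)\in V^3}\ \sum_{L\oplus L'\subseteq\{p,u,v\}}\min(\omega(L),\omega(L'))\,(F(L)-F(L'))^2 .
\]
\end{lemma}
\begin{proof}
\emph{Pairings and strands.} Let $X,Y$ be configurations and $\Delta=X\oplus Y$. Each vertex $u$ meets equally many elements of $X\setminus Y$ and of $Y\setminus X$, say $r_u$ of each. A \emph{pairing} $\psi$ of $(X,Y)$ divides, at every vertex, the incident elements of $\Delta$ into unordered pairs, each with one element from $X$ and one from $Y$. The number of pairings is $\nu(\Delta)=\prod_u r_u!$, which depends only on $\Delta$.

Now let $X,Y\in\cV$ and fix a pairing $\psi$. An ordinary edge of $\Delta$ is paired once at each of its two ends, and a half-loop is paired once. Following the pairs therefore divides $\Delta$ into closed trails, which we ignore, and trails that begin and end with half-loops, which we call \emph{strands}.

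The half-loops in $\Delta$ are the two at each vertex of $L(X)\oplus L(Y)$. So the strands are the edges of a $2$-regular multigraph on this set, in which cycles of length one and two are allowed. There are $\ell=|L(X)\oplus L(Y)|\le n$ strands. Order the cycles by their least vertices, and traverse the cycle with least vertex $p$ starting from the half-loop $p'$. This lists the strands as $P_1,\dots,P_\ell$. Give step $t$ the \emph{label} $(p,u,v)$ if $P_t$ is traversed from $u$ to $v$ in the cycle with least vertex $p$. Different steps have different labels. The list and the labels are determined by $\Delta$ and $\psi$.

\emph{The path.} For $0\le t\le \ell$ put
\[
Z_t=X\oplus P_1\oplus\dots\oplus P_t,\qquad \bar Z_t=Y\oplus P_1\oplus\dots\oplus P_t .
\]
Then $Z_t\oplus\bar Z_t=\Delta$ and $Z_t\cap\bar Z_t=X\cap Y$, and every pair of $\psi$ has one element in $Z_t$ and one in $\bar Z_t$. Hence both sets are configurations, $\psi$ is a pairing of $(Z_t,\bar Z_t)$, and
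\begin{equation}\label{eq:product}
\omega(Z_t)\,\omega(\bar Z_t)=\omega(X)\,\omega(Y).
\end{equation}
A vertex is split in $Z_t$, and likewise in $\bar Z_t$, exactly when one of its two half-loops lies in $P_1\cup\dots\cup P_t$ and the other does not. So if step $t$ has label $(p,u,v)$, both configurations have split set $\{p\}\oplus\{u\}$ before the step and $\{p\}\oplus\{v\}$ after it. We may therefore define the feasible sets $L_t=L(\rho(Z_t))$. They satisfy
\[
L_0=L(X),\qquad L_\ell=L(Y),\qquad L_{t-1}\oplus L_t\subseteq\{p,u,v\}.
\]

\emph{Congestion.} Fix a label $(p,u,v)$ and feasible sets $L,L'$. Let $\phi=\phi(p,u,v,L,L')$ be the sum of $\omega(X)\omega(Y)/\nu(X\oplus Y)$ over all triples $(X,Y,\psi)$ that have a step $t$ with this label and with $(L_{t-1},L_t)=(L,L')$.

Such a triple can be recovered from $(Z_{t-1},\bar Z_{t-1},\psi)$. The two configurations give $\Delta$, then $\psi$ gives the list of strands, the label gives $t$, and undoing the first $t-1$ strands gives $X$ and $Y$. For given $Z_{t-1}$ and $\bar Z_{t-1}$ there are at most $\nu(\Delta)$ choices of $\psi$. By \eqref{eq:product}, $\phi$ is at most the sum of $\omega(Z)\omega(\bar Z)$ over configurations $Z,\bar Z$ that both have split set $\{p\}\oplus\{u\}$ and satisfy $\rho(Z)\in\cV_L$. By \eqref{eq:repair}, this is at most $16\mu^2\omega(L)W$. The same argument with $(Z_t,\bar Z_t,\psi)$ gives the bound with $L'$ in place of $L$. Therefore
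\begin{equation}\label{eq:congestion}
\phi(p,u,v,L,L')\le16\mu^2\,W\min(\omega(L),\omega(L')).
\end{equation}

Finally, apply the Cauchy--Schwarz inequality along each path, using $\ell\le n$, and average over $\psi$:
\begin{align*}
\sum_L\omega(L)(F(L)-\bar F)^2&=\frac1{2W}\sum_{X,Y\in\cV}\omega(X)\omega(Y)\bigl(F(L(X))-F(L(Y))\bigr)^2\\
&\le\frac n{2W}\sum_{(p,u,v)}\ \sum_{L\oplus L'\subseteq\{p,u,v\}}\phi(p,u,v,L,L')\,(F(L)-F(L'))^2 .
\end{align*}
The lemma follows from \eqref{eq:congestion}.
\end{proof}

\subsection{Expansion of $\cG_\triangle$ and of $\cG$}

\begin{theorem}\label{thm:triangle}
For every degree sequence, every $\lambda>0$ and every $f:\cV\to\mathbb R$,
\[
\Var(\cV)\le10^5\mu^5\bigl(n^7D_2(\cV)+n^4D_3(\cV)\bigr).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:simple}, the first sum in \eqref{eq:split} is at most $D_2(\cV)$. For $|T|\le3$, a $T$-block contains at most eight classes, and so at most $56$ ordered pairs of distinct classes. By Lemmas \ref{lem:flow} and \ref{lem:local}, the second sum in \eqref{eq:split} is at most
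\[
8\cdot27\cdot56\,\mu^5n^4\sum_{(p,u,v)\in V^3}\ \sum_{\{p,u,v\}\text{-blocks }\cB}\bigl(D_2(\cB)+D_3(\cB)\bigr).
\]
For each label the blocks are disjoint, so a double edge swap is counted at most $n^3$ times. A triangle-loop swap lies inside a $\{p,u,v\}$-block only if $p,u,v$ are its three vertices, so it is counted six times. Since $6\cdot8\cdot27\cdot56<10^5$, the result follows.
\end{proof}

The argument starting from $X$ and $Y$ never places a self-loop outside $L(X)\cup L(Y)$. Theorem \ref{thm:triangle} therefore remains true, with the same proof, if self-loops are permitted only on a prescribed subset of the vertices.

\begin{theorem}\label{thm:components}
If the degree sequence is not exceptional, then $\cG$ is connected. If it is exceptional, then $\cG$ has exactly two components, $\cU_0$ and $\cU_1$. In either case, for every component $\cU$ and every $f:\cU\to\mathbb R$,
\begin{equation}\label{eq:component}
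\Var(\cU)\lesssim n^7D_2(\cU).
\end{equation}
\end{theorem}
\begin{proof}
A set $\cU$ that satisfies \eqref{eq:component} for all $f$ is connected in $\cG$. By Lemma \ref{lem:rigid}, it is thus enough to prove \eqref{eq:component} for $\cV$ in the first case, and for $\cU_0$ and $\cU_1$ in the second. We compare energies along short paths, as in \cite{DSC}.

Suppose the sequence is not exceptional. Replace each triangle-loop swap by the path given by Lemma \ref{lem:simulate}. This path has length at most five and weights along it vary by a factor of at most $\mu^5$, so the energy of the swap is $\lesssim$ the total energy of the path. A given edge of $\cG$ lies on $O(n^2)$ of these paths. Indeed, it identifies at least three of the at most five vertices involved, and once these vertices are known, the ends of the path are determined except on the pairs among them. Hence $D_3(\cV)\lesssim n^2D_2(\cV)$, and Theorem \ref{thm:triangle} gives \eqref{eq:component}.

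Now fix an exceptional partition. Taking complements in the clique on $V$ with all self-loops preserves swaps, replaces $\lambda$ by $1/\lambda$ up to a common factor in the weights, and turns clique type into cycle type with $A$ and $B$ interchanged. So we may assume cycle type. Then $\cU_0$ is the single class $\cV_{A\cup C}$, and Theorem \ref{thm:simple} applies to it.

For $G\in\cU_0$ and a three-element set $T\subseteq C$, let $G^T\in\cU_1$ be obtained by replacing the self-loops on $T$ by a triangle. Fix one such set $T_0$. Given $f$ on $\cU_1$, extend it to $\cV$ by putting $f(G)=f(G^{T_0})$ for $G\in\cU_0$. Besides the double edge swaps in $\cU_1$, the graph $\cG_\triangle$ has three kinds of edges. All triangle-loop swaps take place in $C$, because the self-loops on $A\cup B$ are fixed.
\begin{enumerate}
\item Double edge swaps in $\cU_0$. These change only edges between $A$ and $B$, so $G\mapsto G^{T_0}$ sends them injectively to double edge swaps in $\cU_1$. Their total energy is $\lesssim D_2(\cU_1)$.
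\item Triangle-loop swaps in $\cU_1$. Here $C$ contains an edge $(x,y)$, $x\neq y$, that is not in the triangle. By $2$-regularity, neither $x$ nor $y$ is adjacent to a vertex of the triangle. The last sentence of Lemma \ref{lem:simulate} applies, and its path stays in $\cU_1$ by Lemma \ref{lem:rigid}. As above, the total energy is $\lesssim n^2D_2(\cU_1)$.
\item Triangle-loop swaps $\{G,G^T\}$ with $G\in\cU_0$. Across such a swap $f$ changes by $f(G^T)-f(G^{T_0})$. A triangle on $u,v,w$ and a self-loop at $x$, all in $C$, become a triangle on $u,v,x$ and a self-loop at $w$ under
\[
(x,x),(u,v)\leadsto(x,u),(x,v);\qquad(w,u),(w,v)\leadsto(w,w),(u,v).
\]
So $G^T$ and $G^{T_0}$ are joined by at most six double edge swaps in $\cU_1$, through graphs whose weights are within a factor $\mu^4$ of $\omega(G)$. Any graph on this path determines $G$, so an edge is used for at most $n^3$ pairs $(G,T)$. The total energy is $\lesssim n^3D_2(\cU_1)$.
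\end{enumerate}
Thus $D_2(\cV)\lesssim D_2(\cU_1)$ and $D_3(\cV)\lesssim n^3D_2(\cU_1)$. Since $\Var(\cU_1)\le\Var(\cV)$, Theorem \ref{thm:triangle} completes the proof.
\end{proof}

\section{Sampling loopy graphs in polynomial time}

Fix $0\le\epsilon\le\frac12$. From $G\in\cV$, the sampler stays at $G$ with probability $\frac12$. Otherwise it does the following.
\begin{enumerate}
\item With probability $\epsilon$, choose three distinct edges uniformly and propose the triangle-loop swap on them. With probability $1-\epsilon$, choose two distinct edges uniformly and propose one of their two rewirings uniformly. If the choice is impossible or the swap is not valid, stay at $G$.
\item Writing $q(G,G')$ for the probability of proposing $G'$ from $G$ in step 1, accept the proposal $G'$ with probability $\min\bigl(1,\frac{\omega(G')q(G',G)}{\omega(G)q(G,G')}\bigr)$.
\end{enumerate}
The proposals are symmetric, except that a double edge swap removing a self-loop is proposed twice as often as its reverse. For $\lambda=1$, such a swap is therefore accepted with probability $\frac12$ and all other valid swaps are accepted. This is the lazy form of the uniform sampler of \cite{Nish}.

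\begin{theorem}\label{thm:mixing}
For every $\lambda>0$ there is a constant $c_\lambda$ such that the following holds for every degree sequence, every starting graph, every $0<\delta<1$ and every
\[
t\ge c_\lambda\,n^7m^2\bigl(m\log n+\log(1/\delta)\bigr).
\]
\begin{enumerate}
\item If $\frac1n\le\epsilon\le\frac12$, the distribution after $t$ steps is within total variation distance $\delta$ of $\pi$.
\item If $\epsilon=0$, it is within distance $\delta$ of $\pi$ conditioned on the component of $\cG$ containing the starting graph. This is $\pi$ itself unless the degree sequence is exceptional.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $|\cV|\ge2$. The transition matrix $P$ is lazy and reversible, with
\[
\pi(G)P(G,G')=\tfrac12\min\bigl(\pi(G)q(G,G'),\,\pi(G')q(G',G)\bigr)\qquad(G\ne G').
\]
A valid double edge swap has $q\ge1/(2m^2)$. In part 1, a valid triangle-loop swap has $q\ge\epsilon/m^3\ge1/(n^3m^2)$, because $m\le n^2$. Hence
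\[
\sum_{\{G,G'\}}\pi(G)P(G,G')(f(G)-f(G'))^2\ge\frac{n^7D_2(\cV)+n^4D_3(\cV)}{4n^7m^2\,W}.
\]
The variance of $f$ under $\pi$ is $\Var(\cV)/W$, so by Theorem \ref{thm:triangle} the spectral gap $\gamma$ satisfies $1/\gamma\lesssim n^7m^2$. In part 2, Theorem \ref{thm:components} gives the same bound on each component with more than one element.

A lazy reversible chain is within distance $\delta$ of stationarity once $t\ge\gamma^{-1}\log(1/(\delta\pi_{\min}))$, where $\pi_{\min}$ is the least stationary probability \cite[Chapter 12]{LP}. Here $|\cV|\le n^{2m}$ and any two weights are within a factor $\mu^m$, so $\log(1/\pi_{\min})\lesssim m\log n$.
\end{proof}

\section{Conclusion}

For loopy graphs, the double edge swap chain mixes in polynomial time whenever it is irreducible. When it is reducible it has exactly two components and mixes in polynomial time on each, and triangle-loop swaps join the two without creating a bottleneck. We do not expect the exponent seven to be sharp. It consists of a factor $n$ from the length of the paths, $n^3$ from their labels and $n^3$ from the sizes of the matchings. It remains open whether the algebraic connectivity of $\cG_\triangle$ is bounded below by an absolute constant, as it is for simple graphs.

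\section{Appendix}

We prove Theorem \ref{thm:simple}. No novelty is claimed here: the argument is a condensed version of that in \cite{OAIswitch}, which uses the three-row inequality of \cite{FQW} and the squared-generator method of Caputo \cite{Cap}. We use two classical facts. Switches connect $\Omega$ \cite{Taylor}. The Johnson graph $J(s,r)$, whose vertices are the $r$-subsets of an $s$-set and whose edges exchange one element, has Laplacian eigenvalues $j(s+1-j)$ for $0\le j\le\min(r,s-r)$ \cite{BH}.

Inner products are taken with respect to counting measure on $\Omega$. For a pair $a=\{i,j\}$ of vertices, an \emph{$a$-fiber} is the set of graphs in $\Omega$ with a given induced subgraph on $V\setminus a$. In a fiber, the degrees determine whether $(i,j)$ is an edge and how many neighbors in $a$ each other vertex has. If $S$ is the set of vertices with exactly one, the fiber with its switches is a Johnson graph $J(s,r)$ on the subsets $S\cap N_G(i)$ of $S$.

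Let $E_a$ be the orthogonal projection that averages over $a$-fibers, $h_a=I-E_a$, and $H=\sum_ah_a$. Let $\Sigma_a$ be the sum of $(f(G)-f(G'))^2$ over the switches within $a$-fibers. A fiber with more than one element has Laplacian gap $s\ge2$, so $\langle f,Hf\rangle=\sum_a\|h_af\|^2\le\frac12\sum_a\Sigma_a$. Each switch is counted for exactly two pairs $a$, so this is the right side in Theorem \ref{thm:simple}. The kernel of $H$ consists of the constants, so it suffices to prove $H^2\succeq H$, that is,
\begin{equation}\label{eq:cross}
\sum_{a\ne b}\langle h_af,h_bf\rangle\ge0 .
\end{equation}
We treat overlapping and disjoint pairs separately.

\subsection{Overlapping pairs}

Write $\var$ for the variance of a random variable.

\begin{lemma}\label{lem:three}
Let $\xi_1,\xi_2,\xi_3$ be random variables, the support of each being the vertex set of a finite connected graph. Suppose that, for each $i$ and any two adjacent values of $\xi_i$, the two conditional laws of the other variables can be coupled so that one variable is unchanged and the other moves along at most one edge. Then $\var\sum_ig_i(\xi_i)\le2\sum_i\var g_i(\xi_i)$ for all real functions $g_1,g_2,g_3$.
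\end{lemma}
\begin{proof}
On triples of mean-zero functions, with inner product $\sum_i\mathbb E[g_ig_i']$, define the self-adjoint operator $(Kg)_i=\mathbb E[\sum_{j\ne i}g_j\mid\xi_i]$. The quadratic form of $I+K$ is $\var\sum_ig_i$. The largest change of any $g_i$ along an edge is a norm on these triples, and by the coupling $K$ does not increase it. So all eigenvalues of $K$ are at most $1$.
\end{proof}

Fix a set $T$ of three vertices, and choose $G$ uniformly among the graphs with a given induced subgraph on $V\setminus T$. The number of edges inside $T$ is then fixed, as is the number of neighbors in $T$ of each outside vertex. Regard an outside vertex with one neighbor in $T$ as a positive token owned by that neighbor, and one with two neighbors as a negative token owned by the third vertex of $T$. If $T$ spans one edge, add a negative token owned by the vertex off that edge. If it spans two, add a positive token owned by their common vertex.

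Let $\xi_i$ be the set of tokens owned by $i\in T$, and let $\alpha_i$ and $\beta_i$ count the positive and negative ones. The graphs correspond bijectively to the assignments of tokens with $\alpha_i-\beta_i=c_i$, for constants $c_i$ fixed by the degrees. Because of this constraint, the outside tokens of $i$ determine $\xi_i$. Hence $E_{T\setminus\{i\}}$ is conditional expectation given $\xi_i$.

We apply Lemma \ref{lem:three} twice. Conditionally on $\alpha=(\alpha_i)$, it applies to the $\xi_i$. Two values are adjacent if they differ by exchanging two tokens of the same sign, and the coupling transposes these tokens.

It also applies to the $\alpha_i$, with consecutive integers adjacent. These have a fixed sum and a law proportional to $\prod_i1/(\alpha_i!(\alpha_i-c_i)!)$, with log-concave factors. Lowering the given value of $\alpha_i$ by one raises the sum of the other two by one, and by log-concavity raises each of them in likelihood ratio order. So the old and new values $x,x'$ of one of them satisfy $x\le x'\le x+1$ in stochastic order. In the quantile coupling both inequalities hold pointwise, and exactly one of the two variables increases by one.

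Since $\mathbb E[g_i(\xi_i)\mid\alpha]$ depends only on $\alpha_i$, the law of total variance now gives $\var\sum_ig_i(\xi_i)\le2\sum_i\var g_i(\xi_i)$ without conditioning on $\alpha$. Let $f$ have mean zero on the chosen set of graphs and take $g_i=E_{T\setminus\{i\}}f$. On that set,
\[
\sum_i\|g_i\|^2=\Bigl\langle f,\sum_ig_i\Bigr\rangle\le\|f\|\Bigl(2\sum_i\|g_i\|^2\Bigr)^{1/2},
\]
so $\sum_i\|g_i\|^2\le2\|f\|^2$. Thus every nonzero eigenvalue of $H_T=\sum_{a\subset T}h_a$ is at least $1$, and $H_T^2-H_T\succeq0$. Summing over $T$ shows that the overlapping pairs contribute a nonnegative amount to \eqref{eq:cross}.

\subsection{Disjoint pairs}

For disjoint pairs $a,b$, let $\cM_{ab}$ be the set of graphs in which the edges between $a$ and $b$ form a perfect matching. Let $\Sigma_{ab}$ be the sum of $(f(G)-f(G'))^2$ over the switches that exchange these two matchings, so that $\sum_b\Sigma_{ab}=\Sigma_a$. Put
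\[
\Theta_{ab}=\sum_\Phi\frac{\langle h_af,\mathbf 1_{\Phi\cap\cM_{ab}}\rangle^2}{|\Phi\cap\cM_{ab}|},
\]
summed over the $a$-fibers $\Phi$ that meet $\cM_{ab}$. We show that
\begin{equation}\label{eq:disjoint}
2\langle h_af,h_bf\rangle\ge\Sigma_{ab}-\Theta_{ab}-\Theta_{ba}
\qquad\text{and}\qquad
\sum_b\Theta_{ab}\le\tfrac12\Sigma_a .
\end{equation}
Together these show that the disjoint pairs also contribute a nonnegative amount to \eqref{eq:cross}.

For the first inequality, work in a cell obtained by fixing the graph outside $a\cup b$, whether $a$ and $b$ are edges, and the numbers of neighbors that each outside vertex has in $a$ and in $b$. A cell is a union of $a$-fibers and also of $b$-fibers. A graph in it is specified by the set $R$ of edges from $a$ to the outside, the set $R'$ of edges from $b$ to the outside, and the $2\times2$ adjacency matrix between $a$ and $b$. This matrix has a fixed total $t$. The remaining degree constraints say that its row sums are prescribed by $R$ and its column sums by $R'$. The operator $E_a$ conditions on $R'$, and $E_b$ conditions on $R$.

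If $t\ne2$, any possible row sums and any possible column sums are realized by exactly one matrix. Then $R$ and $R'$ are independent, $h_a$ and $h_b$ commute, and $\langle h_af,h_bf\rangle\ge0$ on the cell, which does not meet $\cM_{ab}$.

If $t=2$, call $R$ or $R'$ balanced if the sums it prescribes are $(1,1)$. There are two, one or no matrices according as both, one or neither are balanced. Divide the cell into the set $\cM$ where both are balanced, which is its intersection with $\cM_{ab}$, the set $\mathcal R$ where $R$ is unbalanced, and the set $\mathcal R'$ where $R'$ is unbalanced. The span $\cW$ of their indicators is invariant under $E_a$, since $\mathcal R'$ is a union of $a$-fibers and all other $a$-fibers meet $\cM$ and $\mathcal R$ in the same proportions. By symmetry it is invariant under $E_b$.

A function of $R$ in $\cW^\perp$ sums to zero over the balanced values and over the unbalanced values, so $E_a$ annihilates it. Thus $E_aE_b=0$ on $\cW^\perp$, and there $h_ah_b=I-E_a-E_b$ is an orthogonal projection. Its range contains the functions supported on $\cM$ that change sign when the two matchings are exchanged. So the component of $f$ in $\cW^\perp$ contributes at least the cell's share of $\frac12\Sigma_{ab}$ to $\langle h_af,h_bf\rangle$.

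Let $f_0$ be the component of $f$ in $\cW$. Then $h_af_0$ vanishes on $\mathcal R'$ and $h_bf_0$ vanishes on $\mathcal R$. On $\cM$ they equal the averages $y$ and $z$ of $h_af$ and $h_bf$ over $\cM$. Hence $\langle h_af_0,h_bf_0\rangle=|\cM|yz\ge-\frac12|\cM|(y^2+z^2)$. By Cauchy--Schwarz, $|\cM|y^2$ and $|\cM|z^2$ are at most the cell's shares of $\Theta_{ab}$ and $\Theta_{ba}$. Summing over cells proves the first inequality.

For the second, work in one $a$-fiber $J(s,r)$, on which $g=h_af$ has sum zero. For a pair $b\subseteq S$, the indicator $\eta_b$ of $\cM_{ab}$ picks out the $r$-subsets containing exactly one element of $b$, and other pairs do not contribute. Since $\sum_b\eta_b$ is constant, the vector $c$ with entries $c_b=\langle g,\eta_b\rangle$ has sum zero. We may assume $0<r<s$ and $s\ge3$, as otherwise $c=0$.

Let $N=\|\eta_b\|^2=2\binom{s-2}{r-1}$. For overlapping $b\ne b'$ we have $\langle\eta_b,\eta_{b'}\rangle=\binom{s-3}{r-1}+\binom{s-3}{r-2}=N/2$. For disjoint $b,b'$ the inner product is $\kappa N$ for a constant $\kappa\in[0,1]$. On vectors of sum zero, the Gram matrix of the $\eta_b$ therefore acts as $N((1-\kappa)I+(\frac12-\kappa)\Gamma)$, where $\Gamma$ is the adjacency matrix of $J(s,2)$. The eigenvalues of $\Gamma$ there lie in $\{s-4,-2\}$, so those of the Gram matrix lie in $\{N(\frac{s-2}2-\kappa(s-3)),\,N\kappa\}$ and are at most $Ns/2$. Hence
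\[
\|c\|^2=\Bigl\langle g,\sum_bc_b\eta_b\Bigr\rangle\le\|g\|\,\|c\|\sqrt{Ns/2},
\]
and $\|c\|^2/N\le\frac s2\|g\|^2$. As the fiber has Laplacian gap $s$, this is at most half of its share of $\Sigma_a$. Summing over fibers proves the second inequality in \eqref{eq:disjoint}, and with it Theorem \ref{thm:simple}. \qed

\end{document}
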